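\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\pc}{\pi_{\mathrm{crit}}}
\newcommand{\qc}{q_{\mathrm{crit}}}
\newcommand{\pb}{\underline{\pi}}

\begin{document}

\title{Convexity and Organizational Fragility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott, Golub, and Leduc showed that a large organization can sustain voluntary investment in its culture, but only at a level where a small shock stops complex production. This note gives a short, self-contained proof of their result. A binomial expansion shows that a root of the organization's reliability is concave above a threshold. Fragility then follows from one worker's option to stop contributing, and existence from maximizing a potential subject to meeting the threshold. The argument needs no first-order conditions and no infinite slope at the threshold. It also bounds the distance to collapse for an organization of any size.
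\end{abstract}

\maketitle

\section{Introduction}

Everyone in a firm gains from a culture that makes collaboration reliable, and each worker pays privately for helping to maintain it. When the firm is large, a single worker hardly moves the culture, so one might expect nobody to contribute. \citet*{EGL23}, henceforth EGL, show that complex production changes this conclusion. The probability of finishing a complex project jumps at a critical level of culture. Equilibria in which everyone contributes exist however large the firm becomes, but all of them lie close to that level and are therefore fragile.

Their proof works with marginal incentives. It takes the shape of the reliability curve from an earlier paper, uses the curve's infinite slope at the threshold to solve the workers' first-order conditions, and then argues that the solution is an equilibrium.

This note proves the same result, including what is needed about the curve, from three observations. First, in a suitable variable the inverse of the curve is a nonnegative combination of integer powers, and so is convex. Second, if culture is well above the threshold, the hardest-working employee loses almost nothing by quitting her efforts. Third, a profile that maximizes the game's potential subject to meeting the threshold never overburdens a pivotal worker, because her contribution could be spread over the whole firm at bounded cost. The first observation describes production, the second gives fragility, and the third gives existence.

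The tools come from the theory of potential games \citep{MS96,GMM21} and from the analysis of erasure codes \citep{Sho99}. The role of pivotal contributors is familiar from threshold public goods \citep{PR84,BL89}. Section~\ref{sec:connections} says what is borrowed from each and compares the argument with EGL's, which is the only earlier proof I know.

\section{A model of tasks in a large organization}

\subsection{Model}

The setting is that of EGL's Proposition 1. Tasks form an infinite rooted tree. Each task needs $m\ge2$ types of input and has $n\ge1$ children of each type. Each link operates independently with probability $\pi$, the strength of culture. A task succeeds if and only if, for every type, it has an operating link to a successful child of that type. Take the largest set of successes consistent with this rule, and let the \emph{reliability} $\rho(\pi)$ be the probability that it contains the root. Then $\rho(\pi)$ is the largest solution $r\in[0,1]$ of\footnote{Start with all tasks successful and apply the rule repeatedly. The resulting sets decrease and contain every consistent set. Their intersection is consistent because each task has finitely many children. By independence, the probabilities that they contain the root are the iterates of the right side of \eqref{eq:r} from $r=1$. That map is continuous and nondecreasing, so the iterates decrease to its largest fixed point.}
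\begin{equation}\label{eq:r}
r=\bigl(1-(1-\pi r)^n\bigr)^m .
\end{equation}
To allow for large shocks, put $\rho(\pi)=0$ when $\pi<0$.

\subsection{Dependence of reliability on culture}

It is convenient to work with
\[
\sigma(\pi)=\rho(\pi)^{1/m}\in[0,1],
\]
the probability that a task can obtain one given type of input. Everything needed about production is in the following lemma.

\begin{lemma}\label{lem:shape}
There is a $\pc\in(0,1]$ such that $\sigma$ vanishes below $\pc$ and is positive, continuous, strictly increasing and concave on $[\pc,1]$. Moreover, $\pc<1$ if and only if $n\ge2$.
\end{lemma}

\section{Endogenizing culture}

\subsection{The investment game}

Workers $i=1,\dots,k$ simultaneously choose efforts $x_i\in[0,1]$. The strength of culture and the payoffs are
\[
p(x)=\pb+\sum_i w_i\,h(x_i),
\qquad
U_i(x)=a_i\,\rho(p(x))-c(x_i).
\]
The baseline satisfies $0\le\pb<\pc$. The weights $w_i=w_{k,i}$ are positive and sum to one. The function $h$ is continuous, increasing and concave, with $h(0)=0$ and $h(1)=1-\pb$. Thus $p$ is concave, and worker $i$ can change it by at most $w_i$. None of $\pb$, $h$ and $c$ depends on $k$. An equilibrium is a Nash equilibrium in pure strategies.

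\begin{assumption}\label{ass:small}
As $k\to\infty$, $\max_i w_{k,i}\to0$. The benefits satisfy $a_i\ge\underline a>0$ and are bounded above uniformly in $i$ and $k$.
\end{assumption}

\begin{assumption}\label{ass:cost}
The cost $c:[0,1]\to[0,\infty]$ is continuous and convex, is positive and finite on $(0,1)$, and has $c(0)=c'(0)=0$. If $n=1$, then $c(1)<\infty$.
\end{assumption}

EGL also use differentiability of $h$, smoothness of $c$, and $c'(u)\to\infty$ as $u\uparrow1$. These are not needed here. The upper bound on benefits and the clause for $n=1$ are left implicit in their statement. Section~\ref{sec:finite} shows that the result is false without them.

\subsection{Equilibrium analysis}

Let $\hat x>0$ be the least effort with $h(\hat x)=\pc-\pb$. If culture reaches the threshold, some worker must be paying at least $c(\hat x)>0$, whatever the size of the firm. She will do so only if her withdrawal would noticeably reduce reliability. By Lemma~\ref{lem:shape}, this forces culture to be near the threshold, where it is exposed to shocks.

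\begin{definition}[Fragility]
An equilibrium $x$ is \emph{$\epsilon$-fragile} if $\rho(p(x)-s)=0$ for every $s>\epsilon$. Here $s$ is a fall in the baseline, with contributions held fixed.
\end{definition}

The result below is EGL's Proposition 1, with the explicit bound \eqref{eq:gap} added.

\begin{proposition}\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(a)] For all sufficiently large $k$: (i) The profile $x=0$ is an equilibrium. (ii) If the ratios $w_{k,i}/w_{k,j}$ are uniformly bounded and $\underline a$ exceeds a constant independent of $k$, some equilibrium has $x_i>0$ for every $i$.
\item[(b)] For every $k$, every equilibrium $x\ne0$ satisfies
\begin{equation}\label{eq:gap}
0\le p(x)-\pc\le\frac{m}{c(\hat x)}\,\max_i a_iw_{k,i}.
\end{equation}
Hence, given $\epsilon>0$, there is a $\underline k(\epsilon)$ such that for $k>\underline k(\epsilon)$ all these equilibria have $p(x)\le\pc+\epsilon$ and are $\epsilon$-fragile.
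\end{enumerate}
\end{proposition}

For $n\ge2$, the equilibrium in (a)(ii) is any maximizer of the potential $\Phi$ on the set $K$ of productive profiles, where
\begin{equation}\label{eq:potential}
\begin{gathered}
\Phi(x)=\rho(p(x))-D(x),\qquad D(x)=\sum_j\frac{c(x_j)}{a_j},\\
K=\{x\in[0,1]^k:p(x)\ge\pc\}.
\end{gathered}
\end{equation}
The restriction to $K$ matters: the total cost of reaching the threshold grows with $k$, so in a large firm the unrestricted maximizer is $x=0$.

\section{Discussion}

\subsection{Connections and contrasts with earlier work}\label{sec:connections}

EGL obtain the shape of $\rho$ from Lemma SA1 in the supplement to \citet*{EGL22}, and they use the limits of $\rho'$ at both $\pc$ and $1$. They prove (b) by following first-order conditions along a sequence of equilibria. For (a)(ii), they invert $c'/h'$ and find a fixed point of the resulting aggregate response. They then appeal to concavity of each worker's problem above the threshold, and use (b) to keep efforts away from $1$.

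Here the imported lemma is replaced by the single identity \eqref{eq:series}, and $\rho$ is never differentiated. A maximizer of the potential is automatically immune to all deviations within $K$, so there is no system to solve and no second-order condition to verify. Existence does not depend on (b). Three steps are kept from EGL: solving \eqref{eq:r} for $\pi$, the argument for (a)(i), and the remark that a deviation below the threshold pays at most zero.

Weighted potentials are due to \citet{MS96}. The formula for $\Phi$ appears in \citet*[Section 3.1]{GMM21}, who take an unrestricted maximizer to prove existence when benefits are continuous. That pivotal contributors can sustain provision at a threshold goes back at least to \citet{PR84} and \citet{BL89}. To bound a pivotal worker's cost, I mix a profile with a strictly feasible one. This is the usual way to bound a multiplier under Slater's condition.

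In the variable $\pi r$, equation \eqref{eq:r} is the fixed-point equation for erasure decoding of a regular low-density parity-check code. There it is standard to describe the threshold as the minimum of an explicit function; see, for example, \citet{PC07}. The nonnegative Taylor coefficients of $1-(1-q)^{1/n}$ were used by \citet{Sho99} to design such codes. Below they are used to obtain convexity. No result from any of these papers is assumed in the proofs.

\subsection{The two finiteness conditions}\label{sec:finite}

EGL treat the $a_i$ as bounded when proving (b), and invoke this bound explicitly in their online appendix. Some such condition is necessary. Take $n\ge2$, equal weights and $a_i=Ai^2$, and fix $\xi\in(0,1)$ with $\pi^+=\pb+h(\xi)>\pc$. The proof of (a)(ii) uses no upper bound on benefits. So for large $A$ and $k$, a maximizer $x$ of $\Phi$ on $K$ is an equilibrium with positive efforts. It satisfies
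\[
\rho(p(x))\ge\Phi(x)\ge\Phi(\xi,\dots,\xi)\ge\rho(\pi^+)-2c(\xi)/A .
\]
For a large fixed $A$, this keeps $p(x)$ above $(\pc+\pi^+)/2$ as $k\to\infty$.

If $c$ is real-valued on all of $[0,1]$, the clause for $n=1$ holds automatically. EGL's numerical example has $c(1)=\infty$, so that case is also allowed here when $n\ge2$. It cannot be allowed when $n=1$. Then $\pc=1$, so with $h$ strictly increasing, production requires every worker to pay $c(1)$.

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
For $\pi\in[0,1]$ and $q\in(0,1]$, the number $r=q^m$ solves \eqref{eq:r} if and only if $\pi=\Pi(q)$, where
\begin{equation}\label{eq:series}
\Pi(q):=\frac{1-(1-q)^{1/n}}{q^m}=\sum_{j\ge1}b_j\,q^{\,j-m}.
\end{equation}
The expansion, used for $q<1$, is the binomial series. Its coefficients are $b_1=1/n$ and $b_{j+1}=b_j(j-1/n)/(j+1)\ge0$. Every integer power of $q$ is convex for $q>0$. The first power, $q^{1-m}$, is strictly convex and tends to infinity as $q\downarrow0$. Hence $\Pi$ has these two properties too. It is also positive and continuous on $(0,1]$, with $\Pi(1)=1$.

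So $\Pi$ has a unique minimizer $\qc\in(0,1]$. Put $\pc=\Pi(\qc)$. For $\pi<\pc$, equation \eqref{eq:r} has no positive solution, and $\sigma(\pi)=0$. On $[\pc,1]$, the function $\sigma$ gives the largest solution of $\Pi(q)=\pi$. It is therefore the inverse of the continuous, strictly increasing, convex map $\Pi:[\qc,1]\to[\pc,1]$, which gives the stated properties. Finally, if $n\ge2$ then $\Pi'(q)\to+\infty$ as $q\uparrow1$, so $\pc<1$. If $n=1$ then $\Pi(q)=q^{1-m}$, so $\pc=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Part (b).} Let $x\ne0$ be an equilibrium and put $\pi=p(x)$. Then $\pi\ge\pc$, since otherwise a contributor would be paying for nothing. As $\pi-\pb$ is an average of the $h(x_j)$, some worker $i$ has $x_i\ge\hat x$. Let $\pi'=p(0,x_{-i})<\pi$. She does not gain by switching to zero, so
\begin{equation}\label{eq:quit}
c(\hat x)\le c(x_i)\le a_i\bigl(\sigma(\pi)^m-\sigma(\pi')^m\bigr)\le m\,a_i\bigl(\sigma(\pi)-\sigma(\pi')\bigr).
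\end{equation}
On the other hand,
\begin{equation}\label{eq:chord}
(\pi-\pc)\bigl(\sigma(\pi)-\sigma(\pi')\bigr)\le\pi-\pi'\le w_i .
\end{equation}
If $\pi'\le\pc$, this holds because $0\le\sigma\le1$. If $\pi'>\pc$, it holds by concavity: the chord of $\sigma$ over $[\pi',\pi]$ is no steeper than the chord over $[\pc,\pi]$, whose slope is at most $1/(\pi-\pc)$.

Multiplying \eqref{eq:quit} by $\pi-\pc$ and applying \eqref{eq:chord} gives \eqref{eq:gap}. By Assumption~\ref{ass:small}, the right side of \eqref{eq:gap} is at most $\epsilon$ for large $k$. Then $s>\epsilon$ implies $\pi-s<\pc$, and so $\rho(\pi-s)=0$.

\medskip
\emph{Part (a)(i).} Once $\max_iw_i<\pc-\pb$, nobody can reach the threshold alone, so $x=0$ is an equilibrium.

\medskip
\emph{Part (a)(ii).} If $n=1$, let everyone choose $\hat x$. Reliability is then $1$, and it falls to $0$ if anyone does less. This is an equilibrium when $\underline a\ge c(\hat x)$.

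Now let $n\ge2$, and let $R$ bound the weight ratios, so that $w_i\le R/k$ for all $i$. Since $\pc<1$, we can fix $\xi\in(0,1)$ with $\eta:=\pb+h(\xi)-\pc>0$. The profile $\bar x=(\xi,\dots,\xi)$ has $p(\bar x)=\pc+\eta$. Suppose that
\begin{equation}\label{eq:constants}
k\ge\frac R\eta
\qquad\text{and}\qquad
\underline a\ge\frac{R\,c(\xi)}{\eta\,\rho(\pc)} .
\end{equation}
The function $\Phi$ in \eqref{eq:potential} is upper semicontinuous on the compact set $K$ and finite at $\bar x\in K$. So it attains a finite maximum on $K$, at some profile $x$. A deviation by worker $i$ changes $U_i$ by $a_i$ times the change in $\Phi$. Hence no deviation that stays in $K$ is profitable.

Suppose worker $i$ has a deviation that leaves $K$. Such a deviation pays at most zero, so it is enough to show that $U_i(x)\ge0$. By monotonicity, the profile $z=(0,x_{-i})$ has $p(z)<\pc$. Spread her contribution over the firm by setting
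\[
y=(1-t)z+t\bar x,\qquad t=w_i/\eta\le1 .
\]
Concavity of $p$ gives $p(y)\ge p(z)+t\eta=p(z)+w_i\ge p(x)$. Thus $y$ lies in $K$ and is at least as reliable as $x$, so maximality forces $D(x)\le D(y)$. Since $D$ is convex and nonnegative, $D(y)\le D(z)+tD(\bar x)$. Therefore, by \eqref{eq:constants},
\[
\frac{c(x_i)}{a_i}=D(x)-D(z)\le tD(\bar x)\le\frac{w_i}{\eta}\cdot\frac{k\,c(\xi)}{\underline a}\le\rho(\pc)\le\rho(p(x)).
\]
This says that $U_i(x)\ge0$. So $x$ is an equilibrium.

Finally, suppose $x_i=0$ for some $i$. By Lemma~\ref{lem:shape}, $f(u)=\sigma(p(u,x_{-i}))$ is concave on $[0,1]$, with $f(1)>f(0)>0$. An effort $u$ thus raises reliability by
\[
f(u)^m-f(0)^m\ge f(0)^{m-1}\bigl(f(1)-f(0)\bigr)\,u ,
\]
while it costs $c(u)=o(u)$. A small positive effort would be profitable, a contradiction. Hence $x_i>0$ for every $i$.
\end{proof}

\end{document}
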